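\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\ep}{\epsilon}
\newcommand{\tb}{\bar t}

\title{Restoring the charm mass in NNLO dimuon production}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the exact charm-mass dependence of all endpoint-singular terms in the next-to-next-to-leading order (NNLO) coefficient functions for dimuon production in neutrino-nucleus collisions, treated as semi-inclusive deep inelastic scattering (SIDIS). The existing NNLO calculation in this framework uses zero-mass coefficients with a rescaling variable. We show that at finite mass the singular terms of all partonic channels follow from one product formula, and we compute the two-loop soft function that it requires. The formula supplies the singular part of the missing $\mathcal O(\alpha_s^2m_c^2/Q^2)$ corrections to all powers of $m_c^2/Q^2$. It also raises threshold resummation for this process with a massive charm quark from next-to-leading logarithmic (NLL) to N$^3$LL accuracy. Mass corrections that are integrable at the endpoints are not computed.
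\end{abstract}

\section{Introduction}

Dimuon events in neutrino-nucleus scattering \cite{data} are among the few direct probes of the strange-quark parton distribution function (PDF). The second muon comes from the decay of a charmed hadron and must pass an energy cut, so a prediction needs the energy spectrum of that hadron. Helenius, Paukkunen and Yrj\"anheikki obtain it from SIDIS followed by a fitted decay function \cite{HPY1,HPY2}, and have recently taken their calculation to NNLO \cite{HPY3}. Their NNLO terms are the zero-mass coefficients of ref.~\cite{Bonino}, evaluated with a rescaling variable. This leaves out corrections of order $\alpha_s^2m_c^2/Q^2$. At next-to-leading order (NLO), the analogous corrections change the cross section by up to 20\% \cite{HPY2}.

Recent progress has not closed this gap. Massless SIDIS has reached third order \cite{N3LO}, and its threshold logarithms have been resummed \cite{Abele,Forte}. With a massive charm quark, the analytic semi-inclusive coefficients are known at NLO \cite{GKR}. The massive NNLO corrections are available as a Monte Carlo calculation \cite{Berger} and, for inclusive charm production, analytically \cite{inclusive}. Threshold resummation with a massive charm quark has been carried out for the inclusive case at NLL accuracy \cite{CM}.

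In this work, we determine analytically every delta function and plus distribution in the massive NNLO SIDIS coefficients. One of the two endpoints is governed by the factorization formula of ref.~\cite{Berger}. At the other, the mass dependence is a nontrivial function of the ratio of the two threshold variables, which we calculate at two loops. The main result, eq.~(\ref{eq:main}), joins the two. From it we obtain a mass correction that can be added to the calculation of ref.~\cite{HPY3}, and the N$^3$LL resummation. The derivation relies on standard leading-power factorization and on published soft amplitudes. We give no numerical predictions.

\section{The SIDIS framework with a massive charm quark}

Following refs.~\cite{HPY1,HPY2}, the dimuon cross section is
\begin{equation}
\frac{\dd\sigma_{\mu\mu}}{\dd x\,\dd y}=\sum_h\int\dd z\,\frac{\dd\sigma_h}{\dd x\,\dd y\,\dd z}\,B_{h\to\mu}(zyE_\nu),
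\end{equation}
where $B_{h\to\mu}$ is the branching ratio with the muon energy cut. With three light flavors, the structure functions in $\dd\sigma_h$ are
\begin{equation}
F_i=\lambda_i\sum_j\int\frac{\dd\hat x}{\hat x}\frac{\dd\hat z}{\hat z}\,f_j(\chi/\hat x)\,C_{i,j}(\hat x,\hat z)\,D_h(z/\hat z),
\end{equation}
with $(\lambda_1,\lambda_2,\lambda_3)=(1,2\chi,\pm2)$. Writing $m$ for the charm pole mass, we define
\begin{equation}
Q_m^2=Q^2+m^2,\qquad \rho=\frac{m^2}{Q_m^2},\qquad \chi=\frac{x}{1-\rho}.
\end{equation}
We work with the moments $\tilde C(N,M)=\int\dd\hat x\,\dd\hat z\,\hat x^{N-1}\hat z^{M-1}C$ and use
\begin{equation}
\begin{gathered}
\tau=\frac{\rho N}{M},\qquad L_N=\ln\frac{\mu\rho Ne^{\gamma_E}}{m},\qquad L_M=\ln\frac{\mu Me^{\gamma_E}}{m},\qquad L_\tau=\ln\tau,\\
a_s=\frac{\alpha_s(\mu)}{4\pi},\qquad \beta_0=\tfrac{11}{3}C_A-\tfrac43T_Fn_l,\qquad K=\left(\tfrac{67}{9}-2\zeta_2\right)C_A-\tfrac{20}{9}T_Fn_l,
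\end{gathered}
\end{equation}
where $n_l=3$. A superscript $(n)$ denotes the coefficient of $a_s^n$.

Consider the partonic process $j(p)+W(q)\to c(p_c)+X(k)$. Here $\hat x=Q_m^2/(2p\cdot q)$ and $\hat z=p\cdot p_c/p\cdot q$, and momentum conservation gives
\begin{equation}
1-\hat x=\frac{2p_c\cdot k+k^2}{2p\cdot q},\qquad 1-\hat z=\frac{p\cdot k}{p\cdot q}.
\label{eq:kin}
\end{equation}
Since $p_c$ is time-like, $\hat x\to1$ forces all partons in $X$ to be soft. The limit $\hat z\to1$ forces them to be soft or collinear to $p$. States with an additional charmed quark cannot reach either limit at fixed $\rho$.

\subsection{The limit $\hat z\to1$}

At leading power, $1-\hat z$ coincides with the slicing variable of ref.~\cite{Berger}. The factorization formula given there therefore reads
\begin{equation}
\tilde C_{i,j}\simeq H_i\,\tilde I_j(N,M)\,S_{\rm out}(L_M),\qquad M\gg N.
\label{eq:coll}
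\end{equation}
Here and below, $\simeq$ means equality up to power corrections, which may carry logarithms.

The hard functions $H_i$ follow from the heavy-to-light matching coefficients $C_{1,2,3}$, which are known at two loops including charm loops \cite{hard}. These multiply $\gamma^\mu$, $v^\mu$ and $n^\mu$, where $v=p_c/m$ and $n=p/(v\cdot p)$. They are real at $q^2=-Q^2$. For massless leptons $q^\mu$ drops out, and the vertex reduces to $C_1\gamma^\mu+C_Lp^\mu/m$ with $C_L=C_2+2\rho C_3$. Squaring it gives
\begin{equation}
H_1=H_3=C_1^2,\qquad H_2=C_1^2+C_1C_L+\frac{C_L^2}{4\rho}.
\end{equation}
At one loop, $C_L^{(1)}=2C_F\rho\ln\rho/(1-\rho)$ and, with $L_H=\ln[Q_m^2/(m\mu)]$,
\begin{equation}
H_1^{(1)}=C_F\left[-4L_H^2+10L_H+4\ln\rho-4\Li_2(1-1/\rho)-\zeta_2-12\right]-C_L^{(1)}.
\label{eq:H1}
\end{equation}

The second factor is the transform of the beam-function kernels $\mathcal I_{qj}$, known at two loops for all partons $j$ \cite{beam}:
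\begin{equation}
\tilde I_j=\sum_q|V_{cq}|^2\int_0^1\dd\hat x\,\hat x^{N-1}\int_0^\infty\dd t_b\,e^{-Mt_b/Q_m^2}\,\mathcal I_{qj}(t_b,\hat x,\mu).
\end{equation}
At large $N$ only $j=q$ survives, and $\tilde I_q\simeq|V_{cq}|^2S_{\rm DY}(L_N+L_M)$ \cite{Billis}. The Drell--Yan soft function is \cite{DY}
\begin{equation}
\begin{aligned}
\frac{\ln S_{\rm DY}(L)}{C_F}={}&a_s(2L^2+2\zeta_2)+a_s^2\left[\tfrac23\beta_0L^3+2KL^2+d_1L+d_0\right],\\
d_1={}&C_A\left(\tfrac{808}{27}-28\zeta_3\right)-\tfrac{224}{27}T_Fn_l,\\
d_0={}&C_A\left(\tfrac{2428}{81}+\tfrac{67}{9}\zeta_2-\tfrac{22}{9}\zeta_3-30\zeta_4\right)+T_Fn_l\left(-\tfrac{656}{81}-\tfrac{20}{9}\zeta_2+\tfrac89\zeta_3\right).
\end{aligned}
\label{eq:DY}
\end{equation}

The last factor is the soft function of an outgoing heavy quark with the measurement $e^{-Mn\cdot k/m}$. Its counterpart for an incoming heavy quark is the partonic $B$-decay shape function \cite{BN}, whose Laplace transform is
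\begin{equation}
\begin{aligned}
\frac{\ln S_{\rm in}(L)}{C_F}={}&a_s(-4L^2+4L-5\zeta_2)+a_s^2\left[-\tfrac83\beta_0L^3+4(\beta_0-K)L^2+s_1L+s_0\right],\\
s_1={}&C_A\left(-\tfrac{220}{27}-\tfrac{112}{3}\zeta_2+36\zeta_3\right)+T_Fn_l\left(-\tfrac{16}{27}+\tfrac{32}{3}\zeta_2\right),\\
s_0={}&C_A\left(-\tfrac{326}{81}-\tfrac{233}{6}\zeta_2-\tfrac{283}{9}\zeta_3+\tfrac{107}{2}\zeta_4\right)+T_Fn_l\left(-\tfrac{8}{81}+\tfrac{14}{3}\zeta_2+\tfrac{44}{9}\zeta_3\right).
\end{aligned}
\label{eq:Sin}
\end{equation}
We relate the two in section~\ref{sec:out}.

\subsection{The limit $\hat x\to1$}

For soft radiation we define
\begin{equation}
k_+=n\cdot k,\qquad\omega=2v\cdot k,\qquad k_-=\omega-k_+,\qquad t=\frac{k_+}{\omega}.
\end{equation}
A bar denotes a complement, as in $\tb=1-t$. Equation~(\ref{eq:kin}) becomes $1-\hat x=\rho\omega/m$ and $1-\hat z=k_+/m$. Eikonal factorization then gives, for any $M$,
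\begin{equation}
\tilde C_{i,q}\simeq|V_{cq}|^2H_i\,\mathcal S(N,M),\qquad\mathcal S=\left\langle e^{-(\rho N\omega+Mk_+)/m}\right\rangle,\qquad N\gg1,
\label{eq:soft}
\end{equation}
while the other channels are power suppressed. The average is over the radiation from an incoming Wilson line along $n$ and an outgoing one along $v$.

We write $\mathcal S=S_{\rm inc}R$ with $S_{\rm inc}=\mathcal S(N,0)$. By non-Abelian exponentiation \cite{NAE}, $\ln\mathcal S$ is an integral over the correlated emission density, which we denote by $4C_Fw/(k_+k_-)$. Thus
\begin{equation}
\ln R=4C_F\int\frac{\dd k_+\dd k_-}{k_+k_-}\,w\,e^{-\rho N\omega/m}\left(e^{-Mk_+/m}-1\right).
\label{eq:Rdef}
\end{equation}
The last bracket removes the soft and collinear singularities at $k_+=0$, and the $M$-independent counterterms cancel in $R$. We therefore need $w$ only in four dimensions.

\section{NNLO soft corrections}

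The single-emission eikonal factor is $2/(n\cdot k\,v\cdot k)-1/(v\cdot k)^2=4\tb^2/(k_+k_-)$. In $d=4-2\ep$ dimensions it gives
\begin{equation}
w^{(1)}=\frac{e^{\ep\gamma_E}}{\Gamma(1-\ep)}\left(\frac{\mu^2}{k_+k_-}\right)^{\ep}\tb^2.
\end{equation}
At the next order we integrate over the emitted partons at fixed total momentum, a technique also used for heavy-quark soft functions in ref.~\cite{CDGM}. The same pair of Wilson lines enters the top-pair soft function of ref.~\cite{Wang}, from which $R$ could presumably be extracted as a special configuration. We derive it directly and have not made that comparison.

\subsection{Double emission}

For $k=k_1+k_2$, let
\begin{equation}
\sigma=\frac{k^2}{k_+\omega},\quad\xi=\frac{n\cdot k_1}{n\cdot k},\quad\eta=\frac{v\cdot k_1}{v\cdot k},\quad D=\xi\bar\eta+\bar\xi\eta,\quad\Pi=\xi\bar\xi\eta\bar\eta.
\end{equation}
We take the double-soft functions $\mathcal S_{ij}$ for gluons and $\mathcal I_{ij}$ for quarks from ref.~\cite{CG}, with the mass terms of ref.~\cite{Czakon}. The correlated part of the squared amplitude is $g_s^4C_F$ times
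\begin{equation}
\frac{C_A}{2}(2\mathcal S_{nv}-\mathcal S_{nn}-\mathcal S_{vv})+T_Fn_l(\mathcal I_{nn}+\mathcal I_{vv}-2\mathcal I_{nv})=\frac{4\,(C_Ag_g+T_Fn_lg_q)}{\sigma k_+^2\omega^2},
\end{equation}
where $g_q=2\tb-2(\xi-\eta)^2/\sigma$ and
\begin{equation}
\begin{split}
g_g={}&(1-\ep)\frac{(\xi-\eta)^2}{\sigma}+\frac{(2-D)(D-\sigma)+2t\sigma}{2\Pi}-2\\
&-t\left(\frac{\xi^2}{\bar\xi\eta}+\frac{\bar\xi^2}{\xi\bar\eta}+\frac1{\eta\bar\eta}-2\right)-\frac{2t^2\sigma}{\eta\bar\eta}.
\end{split}
\end{equation}
Let $\langle\cdot\rangle$ now denote the normalized angular average in the rest frame of $k$, and set $G=\langle g_g\rangle$. The two-body phase space and the integral over $k_T^2=k_+k_--k^2$ give
\begin{equation}
w_{RR}=\frac{e^{2\ep\gamma_E}}{\Gamma(2-2\ep)}\left(\frac{\mu^2}{k_+k_-}\right)^{2\ep}\tb\int_0^1\frac{\dd r}{r^{1+\ep}\,\bar r^{\ep}}\Big[C_AG+T_Fn_l\langle g_q\rangle\Big]_{\sigma=\tb r}.
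\label{eq:RRint}
\end{equation}

In this frame $\xi=(1-\hat n\cdot\hat k_1)/2$ and $\eta=(1-\beta\,\hat v\cdot\hat k_1)/2$, with $\beta^2=1-4t\sigma$ and $\beta\,\hat n\cdot\hat v=1-2\sigma$. The required averages are standard \cite{angular}:
\begin{equation}
\begin{aligned}
\langle(\xi-\eta)^2\rangle&=\frac{\sigma\tb}{3-2\ep},&X\equiv\Big\langle\frac1\xi\Big\rangle&=2-\frac1\ep,\\
\Lambda\equiv\Big\langle\frac1\eta\Big\rangle&=\frac1\beta\ln\frac{1+\beta}{1-\beta},&Z\equiv\Big\langle\frac\xi\eta\Big\rangle&=1+\frac{\sigma(1-2t)(\Lambda-2)}{\beta^2},\\
J_1\equiv\Big\langle\frac1{\xi\eta}\Big\rangle&=\frac1\sigma\left(X+\ln\frac\sigma t\right),&J_2\equiv\Big\langle\frac1{\xi\bar\eta}\Big\rangle&=\frac1{\bar\sigma}\left(X+\ln\frac{\bar\sigma^2}{t\sigma}\right),
\end{aligned}
\end{equation}
where $\Lambda$ and $J_{1,2}$ are given up to $\mathcal O(\ep)$. Partial fractions and the symmetry $k_1\leftrightarrow k_2$ give
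\begin{equation}
\begin{gathered}
\langle1/\Pi\rangle=2(J_1+J_2),\quad\langle D/\Pi\rangle=2J_2,\quad\langle D^2/\Pi\rangle=4+2(J_2-X-\Lambda),\\
\langle\bar\xi^2/(\xi\bar\eta)\rangle=J_2-\Lambda-Z,\quad\langle1/(\eta\bar\eta)\rangle=2\Lambda.
\end{gathered}
\end{equation}
Hence $\langle g_q\rangle=4\tb(1-\ep)/(3-2\ep)$ and
\begin{equation}
G=\frac{1-\ep}{3-2\ep}\tb+(1-2t)\bar\sigma J_2-2\tb\sigma J_1+X+\Lambda-4+2t(Z+1)-4t^2\sigma\Lambda.
\end{equation}
The pole in $X$ cancels, so the only singularity of eq.~(\ref{eq:RRint}) is at $\sigma=0$.

There we must keep the $\ep$ dependence. As $\sigma\to0$, one has $Z\to1$ and $J_2\to X+\Lambda$. The small-angle region, with one Feynman parameter in the case of $J_1$, gives
\begin{equation}
\Lambda\to X+\frac{c_\ep}{\ep}(t\sigma)^{-\ep},\qquad\sigma J_1\to c_\ep\sigma^{-\ep}\int_0^1\dd\alpha\,[\alpha(1-\alpha\tb)]^{-1-\ep},
\end{equation}
where $c_\ep=\Gamma(2-2\ep)\Gamma(1+\ep)/\Gamma(1-\ep)$. The $\alpha$ integral equals $-1/\ep-\ln t+\ep[2\Li_2(\tb)+\frac12\ln^2t]+\mathcal O(\ep^2)$. Thus $G\to G_0$, with
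\begin{equation}
G_0=\tb\left\{\frac{1-\ep}{3-2\ep}+4-\frac4\ep+\frac{4c_\ep}{\ep}\sigma^{-\ep}\left[1-\ep^2\Li_2(\tb)+\mathcal O(\ep^3)\right]\right\}.
\end{equation}
The integral of $G_0$ is a sum of two beta functions. The difference can be integrated at $\ep=0$, where
\begin{equation}
G-G_0=2(1-2t)\ln\bar\sigma+\Lambda+\ln(t\sigma)-4t^2\sigma\Lambda+2t(Z-1).
\end{equation}
The first term gives a dilogarithm. In the others we substitute $t\sigma=u\bar u$, so that $\Lambda=\ln(\bar u/u)/(1-2u)$. Their primitive with respect to $\dd\sigma/\sigma$ is
\begin{equation}
2\ln u\ln\bar u+2u\ln u+2\bar u\ln\bar u+4(1-2t)u\bar u\Lambda.
\end{equation}
It vanishes at $u=0$ and is symmetric under $u\leftrightarrow\bar u$, so it may be evaluated at $u=t$ for any $t$. This gives
\begin{equation}
\begin{split}
\Delta\equiv\int_0^{\tb}\frac{\dd\sigma}{\sigma}(G-G_0)={}&-2(1-2t)\Li_2(\tb)+2\ln t\ln\tb\\&-2t(1-2t)\ln t+2\tb(1+2t)\ln\tb.
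\end{split}
\end{equation}
Collecting the terms, we find
\begin{equation}
\begin{split}
w_{RR}=\left(\frac{\mu^2}{k_+k_-}\right)^{2\ep}\bigg\{&C_A\tb^2\left[\frac2{\ep^2}+\frac{11+6\ln\tb}{3\ep}+\frac{67}9-8\zeta_2-\ln^2\tb+2\Li_2(\tb)\right]\\
&+C_A\tb\Delta-T_Fn_l\tb^2\left(\frac4{3\ep}+\frac{20}9\right)\bigg\}.
\end{split}
\label{eq:RR}
\end{equation}

\subsection{Single emission at one loop}

The one-loop soft current for an outgoing massive and an incoming massless parton is Case~1 of ref.~\cite{BCM}. It multiplies the tree-level emission probability by $1+4C_Aa_s\,\mathrm{Re}\,g$, where
\begin{equation}
g=\left(\frac{\mu^2}{k_+\omega}\right)^{\ep}\left[-\frac1{2\ep^2}+\frac54\zeta_2-\frac{t\ln^2t}{4\tb}-i\pi\left(\frac1{2\ep}+\frac{t\ln t}{2\tb}\right)+\mathcal O(\ep)\right].
\label{eq:g}
\end{equation}
Since $k_+k_-=\tb k_+\omega$, this contributes
\begin{equation}
w_{RV}=C_A\left(\frac{\mu^2}{k_+k_-}\right)^{2\ep}\tb^{2+\ep}\left[-\frac2{\ep^2}+6\zeta_2-\frac t{\tb}\ln^2t\right].
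\end{equation}
In the sum with eq.~(\ref{eq:RR}), the double pole and the $\ln\tb/\ep$ term cancel. The remaining pole, $\beta_0\tb^2/\ep$, is removed by coupling renormalization. We obtain
\begin{equation}
w=a_s\tb^2+a_s^2\left[\tb^2\left(K-\beta_0\ln\frac{k_+k_-}{\mu^2}\right)+C_A\,t\tb\,f(t)\right],
\label{eq:w}
\end{equation}
with
\begin{equation}
f(t)=2\Li_2(\tb)-\ln^2t-2(1-2t)\ln t+\frac{2\ln\tb}{t}\Big[\ln t+\tb\,(1+2t-\ln\tb)\Big].
\label{eq:f}
\end{equation}
In terms of the SIDIS variables, $t=\rho(1-\hat z)/(1-\hat x)$, and the correlated density is $4C_Fw/[\tb(1-\hat x)(1-\hat z)]$. The mass corrections are therefore as singular as the zero-mass terms, and a rescaling of $x$ cannot reproduce them. As $t\to0$, eq.~(\ref{eq:w}) reduces to the two-loop cusp anomalous dimension, as it must.

\subsection{The direction of the heavy-quark line}
\label{sec:out}

Tree-level soft amplitudes are the same for incoming and outgoing Wilson lines. At this order, $S_{\rm out}$ and $S_{\rm in}$ can thus differ only through $\mathrm{Re}\,g$. Let $s_{ab}=\pm2a\cdot b+i0$, with the plus sign when both momenta are outgoing or both incoming. Homogeneity in $n$, $v$ and $k$ implies
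\begin{equation}
g=\left[\frac{\mu^2(-s_{nv})}{(-s_{nk})(-s_{vk})}\right]^\ep\Phi(t_E),\qquad t_E=\frac{-s_{nk}}{(-s_{nv})(-s_{vk})},
\end{equation}
where $\Phi$ is real for $t_E>0$. In our process only $s_{vk}$ is positive, and in $B$ decay only $s_{nk}$ is. The prefactor has the phase $e^{i\pi\ep}$ in both cases, but $t_E=te^{i\pi}$ in the first and $t_E=te^{-i\pi}$ in the second.

Write $\Phi(te^{\pm i\pi})=\Phi_R\pm i\Phi_I$. Equation~(\ref{eq:g}) gives $\Phi_I=-\pi t\ln t/(2\tb)+\mathcal O(\ep)$. The two real parts differ by $-2\sin(\pi\ep)\Phi_I$ times the modulus of the prefactor, so
\begin{equation}
w_{\rm out}-w_{\rm in}=4\pi^2C_Aa_s^2\left(\frac{\mu^2}{k_+k_-}\right)^{2\ep}\left[\ep\,t\tb\ln t+\mathcal O(\ep^2)\right].
\end{equation}
This does not affect $R$. It does affect the full soft function, where the measure is $\dd k_+\dd t/(k_+t\tb)$ and the $k_+$ integral produces a factor $-1/(4\ep)$. The $t$ integral has no pole, because the massless limit of $g$ is regular \cite{BCM} and $\Phi_I$ vanishes there. Using $\int_0^1\dd t\ln t=-1$, we find
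\begin{equation}
\ln S_{\rm out}=\ln S_{\rm in}+4\pi^2C_FC_Aa_s^2+\mathcal O(a_s^3).
\label{eq:shift}
\end{equation}
The extra term equals $\alpha_s^2$ for three colors. It contradicts the all-order equality of the two functions argued for in ref.~\cite{Neubert}. It also has the form of a mismatch noticed earlier in the factorized heavy-quark fragmentation function \cite{mismatch}.

\section{Results}

\subsection{The singular terms at finite mass}

We insert eq.~(\ref{eq:w}) into eq.~(\ref{eq:Rdef}), with the measure $\dd\omega\,\dd t/(\omega t\tb)$. The $\omega$ integral is elementary. With $\ell=\ln(1+t/\tau)$, the result is
\begin{equation}
\begin{split}
\ln R=-4C_F\int_0^1\dd t\,\ell\,\bigg\{a_s\frac{\tb}{t}+a_s^2\bigg[&\frac{\tb}{t}\Big(K+\beta_0\big[2L_N+\ell-\ln(t\tb)\big]\Big)\\&+C_Af(t)\bigg]\bigg\}.
\end{split}
\label{eq:R}
\end{equation}
As shown in the appendix, its limit for $\tau\to0$ is
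\begin{equation}
\begin{aligned}
\ln R_{\rm as}&=-4C_F\left\{a_sA+a_s^2\big[(K+2\beta_0L_N)A+\beta_0B+C_A(f_1-f_0L_\tau)\big]\right\},\\
A&=\tfrac12L_\tau^2+L_\tau+1+\zeta_2,\qquad B=-\tfrac12L_\tau^3-L_\tau^2-2\zeta_2L_\tau+2-\zeta_2+\zeta_3,\\
f_0&=2-2\zeta_3,\qquad f_1=-3+2\zeta_2+2\zeta_3-3\zeta_4.
\end{aligned}
\label{eq:Ras}
\end{equation}

Equations~(\ref{eq:coll}) and (\ref{eq:soft}) both hold for $1\ll N\ll M$, which requires
\begin{equation}
S_{\rm DY}(L_N+L_M)\,S_{\rm out}(L_M)=S_{\rm inc}(L_N)\,R_{\rm as}.
\label{eq:overlap}
\end{equation}
At each order both sides are polynomials in $L_N$ and $L_M$, so the identity extends to all $N$ and $M$.

Equation~(\ref{eq:overlap}) is a strong test of our calculation, since $S_{\rm inc}$ cannot depend on $M$. On inserting eqs.~(\ref{eq:DY}), (\ref{eq:Sin}) and (\ref{eq:Ras}) with $L_M=L_N-L_\tau$, the terms $L_\tau^3$, $L_\tau^2$ and all mixed terms cancel. The remaining single logarithm is proportional to
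\begin{equation}
d_1+s_1+8\zeta_2\beta_0-4K+4C_Af_0=0.
\end{equation}
This reproduces the known two-loop anomalous dimension from the integral of $f$. What is left is
\begin{equation}
\begin{aligned}
\frac{\ln S_{\rm inc}}{C_F}={}&a_s(4L_N^2+4L_N+4+\zeta_2)+a_s^2\left[\tfrac83\beta_0L_N^3+4(K+\beta_0)L_N^2+e_1L_N+e_0\right],\\
e_1={}&C_A\left(\tfrac{2188}{27}-8\zeta_2-20\zeta_3\right)-\tfrac{752}{27}T_Fn_l,\\
e_0={}&\tfrac12d_0+C_A\left(\tfrac{1568}{27}+4\zeta_2-10\zeta_3+\tfrac{13}{2}\zeta_4\right)-\tfrac{640}{27}T_Fn_l.
\end{aligned}
\end{equation}
The constant provides a second test. By color conservation, $C_A(e_0-d_0/2)$ must be the two-loop constant by which the exponent of the color-octet threshold soft function exceeds the singlet one. It agrees with ref.~\cite{CF}, a comparison that is sensitive to both $f_1$ and eq.~(\ref{eq:shift}).

Our main result is that, in every channel $j$ and at any fixed $0<\rho<1$,
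\begin{equation}
\boxed{\;\tilde C_{i,j}(N,M)\simeq T_{i,j}\equiv H_i\,\tilde I_j(N,M)\,S_{\rm out}(L_M)\,\frac{R}{R_{\rm as}}\qquad\text{as }N+M\to\infty.\;}
\label{eq:main}
\end{equation}
To see this, note that for $M\gg N$ the ratio $R/R_{\rm as}$ tends to one, and $T$ reduces to eq.~(\ref{eq:coll}). For $N\gg1$, the large-$N$ limit of $\tilde I_j$ and eq.~(\ref{eq:overlap}) turn $T$ into eq.~(\ref{eq:soft}). When $N+M$ is large, either $N\geq\sqrt{N+M}$ or $N/M\lesssim(N+M)^{-1/2}$, so the error always vanishes as a power. Consequently $T$ contains every delta function and plus distribution at $\hat x=1$ and $\hat z=1$, including the corner where they meet. All its factors are now known through $\mathcal O(\alpha_s^2)$.

\subsection{Mass corrections to the NNLO dimuon calculation}

We now match eq.~(\ref{eq:main}) to the SACOT-$\chi$ scheme of refs.~\cite{HPY2,HPY3}. In this subsection we set aside terms with a second charm trace, from a virtual loop or a real pair. Their endpoint and small-mass limits do not commute, and we leave them in zero-mass form.

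For $m\to0$, the remaining terms tend to $\tilde C^{\rm ZM}\tilde d$, where $\tilde d(M)$ is the perturbative $c\to c$ fragmentation function \cite{PFF}. In the zero-mass coefficient $\tilde C^{\rm ZM}$ we write the scale logarithms with $Q_m^2$ in place of $Q^2$. The SACOT-$\chi$ coefficient is $\tilde C/\tilde d$. With $\delta=\tilde C-\tilde C^{\rm ZM}\tilde d$, the term missing from ref.~\cite{HPY3} is therefore
\begin{equation}
\tilde C^{{\rm SACOT}(2)}-\tilde C^{{\rm ZM}(2)}=\delta^{(2)}-\tilde d^{(1)}\delta^{(1)},
\end{equation}
in which $\delta^{(1)}$ is known exactly \cite{GKR}.

Let $H^{\rm as}$ be $H_i$ without its power corrections in $\rho$, and let $T_{\rm as}=H^{\rm as}\tilde I_jS_{\rm out}$. We take
\begin{equation}
\delta^{(2)}\approx\left[T-T_{\rm as}-\frac{\tau}{1+\tau}\left(\tilde C^{\rm ZM}\tilde d-T_{\rm as}\right)\right]^{(2)}.
\label{eq:match}
\end{equation}
This amounts to approximating $\tilde C$ by $T+(\tilde C^{\rm ZM}\tilde d-T_{\rm as})/(1+\tau)$. For $m\to0$ at fixed $N$ and $M$, the expression tends to the zero-mass result. The bracket is $\mathcal O(1/M)$ up to logarithms, by the massless form of eq.~(\ref{eq:coll}), so for $N+M\to\infty$ the expression tends to $T$. The error of eq.~(\ref{eq:match}) thus vanishes in both limits, whereas that of the rescaled zero-mass coefficient vanishes only in the first. The damping factor $1/(1+\tau)$ is a choice, and it affects only the undetermined integrable remainder.

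To make the correction explicit, write $\ln(H_i/H^{\rm as})=a_sh_i^{(1)}+a_s^2h_i^{(2)}$ and $\mathcal F=\ln(R/R_{\rm as})$. Then
\begin{equation}
\begin{split}
(T-T_{\rm as})^{(2)}={}&T_{\rm as}^{(0)}\left[h_i^{(2)}+\mathcal F^{(2)}+\tfrac12\big(h_i^{(1)}+\mathcal F^{(1)}\big)^2\right]\\&+T_{\rm as}^{(1)}\left[h_i^{(1)}+\mathcal F^{(1)}\right].
\end{split}
\end{equation}
From eqs.~(\ref{eq:H1}) and (\ref{eq:R}),
\begin{equation}
\begin{gathered}
h_2^{(1)}=4C_F\left[\Li_2(1-\rho)-\zeta_2\right],\qquad h_{1,3}^{(1)}=h_2^{(1)}-C_L^{(1)},\\
\mathcal F^{(1)}=4C_F\left[(1+\tau)\ln(1+\tau)-\tau\ln\tau-\Li_2(-\tau)\right].
\end{gathered}
\end{equation}
In the gluon channel $T_{\rm as}^{(0)}=0$, so its singular NNLO mass correction is fixed by these one-loop functions. In the quark channel, the leading power of the two-loop soft term is
\begin{equation}
\begin{split}
\mathcal F^{(2)}=-4C_F\frac{m^2}{Q_m^2}\frac NM\Big\{&(K+2\beta_0L_M)(L_\tau-2)+\beta_0\left[\tfrac12(L_\tau-2)^2-2\zeta_2\right]\\
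&+C_A\left[\tfrac13L_\tau^3+L_\tau^2-4\right]\Big\}+\mathcal O(\tau^2),
\end{split}
\label{eq:power}
\end{equation}
where the remainder includes logarithms. This is an explicit $\alpha_s^2m_c^2/Q^2$ term. It is enhanced by $N/M$ and by up to three logarithms, so the expansion parameter near threshold is $\tau$ and not $m_c^2/Q^2$.

\subsection{Resummation and acceptance}

The ratio $R/R_{\rm as}$ is independent of $\mu$, and so is $\sum_j\tilde f_jT_{i,j}$. The factors $H_i$ and $S_{\rm out}$ evolve multiplicatively, which gives
\begin{equation}
\begin{split}
\sum_j\tilde f_jT_{i,j}={}&H_i(\mu_h)\Big[\sum_j\tilde f_j\tilde I_j\Big]_{\mu_b}\Big[S_{\rm out}\frac R{R_{\rm as}}\Big]_{\mu_s}\\
&\times\exp\left\{2\int_{\mu_h}^{\mu_b}\frac{\dd\mu}\mu(\Gamma L_H+\gamma_H)-2\int_{\mu_s}^{\mu_b}\frac{\dd\mu}\mu(\Gamma L_M+\gamma_S)\right\}.
\end{split}
\label{eq:resum}
\end{equation}
The anomalous dimensions start as $\Gamma=4C_Fa_s$, $\gamma_H=-5C_Fa_s$ and $\gamma_S=-2C_Fa_s$. The last is fixed by the hard and beam functions, so it is the same as in $B$ decay. We choose
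\begin{equation}
\mu_h=Q_m,\qquad\mu_s=\frac{me^{-\gamma_E}}{M+\rho N},\qquad\mu_b^2=\mu_s\frac{me^{-\gamma_E}}{\rho N}.
\end{equation}
For $\tau\lesssim1$, the logarithms $L_M(\mu_s)$ and $(L_N+L_M)(\mu_b)$ are both of order one or smaller. For $\tau\gg1$, one has $\mu_b\simeq\mu_s$, and the logarithms of $\tau$ cancel by eq.~(\ref{eq:overlap}). No large logarithm of $N$ or $M$ is left in the leading-power boundary terms. With our two-loop boundary terms, the three-loop $\gamma_H$ and $\gamma_S$ \cite{BLS}, and the four-loop cusp anomalous dimension \cite{cusp}, eq.~(\ref{eq:resum}) is therefore accurate to N$^3$LL at fixed $\rho$, for any ratio $N/M$.

Finally, the hard function cancels in the ratio of dimuon to inclusive charm production. The muon cut weights the coefficient function with
\begin{equation}
\mathcal B(\hat z)=\sum_h\int\dd z'\,D_h(z')B_{h\to\mu}(\hat zz'yE_\nu).
\end{equation}
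For moments with $\rho N\gg1$, the product of acceptance and branching ratio is $\mathcal B(1)-\mathcal B'(1)\langle1-\hat z\rangle$ to first order in $1/N$. Differentiating eq.~(\ref{eq:R}) at $M=0$ gives the mean energy loss of the charm quark at NNLO,
\begin{equation}
\langle1-\hat z\rangle=\frac{2C_Fa_s}{\rho N}\Big\{1+a_s\big[K+2\beta_0(L_N+1)+2C_A(1-\zeta_2)\big]\Big\}.
\end{equation}
At $L_N=0$ the curly bracket is approximately $1+1.85\,\alpha_s$.

\section{Summary}

We have obtained the exact charm-mass dependence of all endpoint-singular NNLO terms in the SIDIS description of dimuon production, for all three structure functions and all partonic channels. The result is eq.~(\ref{eq:main}), built from known hard and beam functions and the two-loop emission density of eqs.~(\ref{eq:w}) and (\ref{eq:f}). It provides a mass correction to the calculation of ref.~\cite{HPY3}, and extends threshold resummation with a massive charm quark to N$^3$LL accuracy and to the semi-inclusive case. We also found that the two-loop soft function of an outgoing heavy quark differs by a constant from the one used in $B$ decays.

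This is not yet the complete massive NNLO coefficient function. An integrable remainder of order $\alpha_s^2m_c^2/Q^2$ is undetermined, and the matching leaves the terms with a second charm trace in zero-mass form. Whether the singular terms dominate the mass correction at the kinematics of existing data, particularly at small $x$, has to be settled by a numerical study.

\appendix
\section{Expansion at small $\tau$}

The terms of $w$ proportional to $\tb^2$ contribute $4C_F[(a_s+Ka_s^2)\Sigma(0)+\beta_0a_s^2\Sigma'(0)]$ to $\ln R$. Here $\Sigma(u)$ is the integral in eq.~(\ref{eq:Rdef}) with $w$ replaced by $\tb^2(\mu^2/k_+k_-)^u$. After the $\omega$ integration, a Mellin--Barnes representation of $(1+t/\tau)^{2u}-1$ turns the $t$ integral into a beta function:
\begin{equation}
\Sigma(u)=\Gamma(2-u)\,e^{2u(L_N-\gamma_E)}\int\frac{\dd s}{2\pi i}\,\frac{\Gamma(-s)\Gamma(s-u)\,\tau^{-s}}{(s-2u)(1+s-2u)},
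\end{equation}
with $0<2u<\mathrm{Re}\,s<1$. We close the contour to the left. The poles at $s=0,u,2u$ give $-e^{2uL_N}[A+uB+\mathcal O(u^2)]$. Those at $s=u-1$ and $s=2u-1$ give
\begin{equation}
-\tau e^{2uL_M}\left\{L_\tau-2+u\left[\tfrac12(L_\tau-2)^2-2\zeta_2\right]+\mathcal O(u^2)\right\}.
\end{equation}

For the remaining term we use
\begin{equation}
\int_0^1\dd t\,\ell f=\int\frac{\dd s}{2\pi i}\,\frac{\pi\tau^{-s}}{s\sin\pi s}\,\hat f(s),\qquad\hat f(s)=\int_0^1\dd t\,t^sf(t),
\end{equation}
with $0<\mathrm{Re}\,s<1$. Near $s=0$, we have $\hat f=f_0+f_1s+\dots$, and the residue is $f_1-f_0L_\tau$. The small-$t$ behavior $f\to-\ln^2t-4\ln t+2\zeta_2-2$ gives
\begin{equation}
\hat f(-1+\nu)=-\frac2{\nu^3}+\frac4{\nu^2}+\frac{2\zeta_2-2}{\nu}+f_{-1}+\mathcal O(\nu).
\end{equation}
The constants are listed term by term in table~\ref{tab}. The residue at $s=-1$ is $\tau(\frac13L_\tau^3+L_\tau^2-4)$. These residues give eqs.~(\ref{eq:Ras}) and (\ref{eq:power}), and $\hat f(1)$ enters the mean energy loss.

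\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lcccc}
\hline
Term in $f$&$f_0$&$f_1$&$f_{-1}$&$\hat f(1)$\\
\hline
$2\Li_2(\tb)$&$2\zeta_2-2$&$6-2\zeta_2-4\zeta_3$&$-4\zeta_3$&$\zeta_2-\frac54$\\
$-\ln^2t-2(1-2t)\ln t$&$-1$&$3$&$-4$&$-\frac7{36}$\\
$2\ln t\ln\tb/t$&$2\zeta_3$&$-4\zeta_4$&$2\zeta_2-2$&$4-2\zeta_2$\\
$2\tb(1+2t)\ln\tb/t$&$1-2\zeta_2$&$2\zeta_3$&$2-2\zeta_2$&$-\frac{19}{18}$\\
$-2\tb\ln^2\tb/t$&$4-4\zeta_3$&$-12+4\zeta_2+4\zeta_3+\zeta_4$&$4\zeta_3-4\zeta_2$&$-\frac12$\\
\hline
Sum&$2-2\zeta_3$&$-3+2\zeta_2+2\zeta_3-3\zeta_4$&$-4-4\zeta_2$&$1-\zeta_2$\\
\hline
\end{tabular}
\caption{Moments of the function $f$ in eq.~(\ref{eq:f}).}
\label{tab}
\end{table}

\end{document}
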